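# A Harris theorem for nonlinear filters and for average-cost control under partial observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a controlled hidden Markov chain satisfies the drift and small-set conditions of Harris' theorem. We prove that its nonlinear filter forgets the prior exponentially fast, uniformly over all policies and all observation channels. We deduce that the Bellman operators on beliefs contract a Hölder seminorm, up to a bounded term, uniformly in the discount factor. Under standard continuity assumptions, this gives the average-cost optimality equation and a stationary optimal policy, on general state spaces and with unbounded costs. The same argument shows that every geometrically ergodic signal with nondegenerate observations has an exponentially stable filter.

## 1. Introduction

The uniform Fatou lemma of Feinberg, Kasyanov and Zgurovsky [1] arose from their work on optimal policies for partially observed Markov decision processes (POMDPs). That work treats total costs [2]. For average costs, Fatou-type arguments give optimal policies once the relative value functions are known to be bounded [3]. In a fully observed model, such bounds follow from Harris' theorem. In a POMDP the state is the posterior law, which typically satisfies no minorization condition. The question is whether ergodicity of the *hidden* chain is enough.

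**Known results on average costs.**

- For finite state spaces there are reachability, positivity and coupling conditions [4–7]. The most recent one, due to Hsu [8], is stated in terms of the extremizers of the discounted value functions.
- On general spaces, Stettner [9] assumes that all transition probabilities are uniformly comparable.
- Borkar and Budhiraja [10] assume a continuous, strictly positive joint density for state and observation, with Lyapunov and integrability conditions.
- Demirci, Kara and Yüksel [11] assume a compact state space, Lipschitz data, and a contraction condition. It implies $(1-\delta_T)(3-2\delta_Q)<1$, where $\delta_T,\delta_Q$ are the Dobrushin coefficients of the transition and observation kernels. To cover all channels, this needs $\delta_T>2/3$.

**Known results on filter stability.** Van Handel [12] proved that an ergodic signal with nondegenerate observations has a stable filter. His proof gives no rate, even when the signal has one (see [13]). Exponential rates are known under additional structure:

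- finite state spaces [14–16];
- global bounds on transition densities [17, 18];
- local two-sided Doeblin conditions together with conditions on the likelihood [19];
- the inequality $(1-\delta_T)(2-\delta_Q)<1$ [20].

**What is new.**

1. Harris' hypotheses on the hidden chain imply exponential filter stability, with no assumption on the observation channel (Theorem 2).
2. A geometrically ergodic signal with any strictly positive observation density has an exponentially stable filter (Theorem 2 with Proposition 1(b)).
3. Harris' hypotheses bound the relative value functions. With the continuity assumptions used for discounted problems, they give the average-cost optimality equation and a stationary optimal policy (Theorems 3 and 4). In particular, $\delta_T>0$ suffices for bounded costs.

**Ideas used.** Lemma 6 uses a monotone functional of the likelihood ratio, in the spirit of [14, 21, 22]. Exterior products appear in the Lyapunov exponent approach to filtering [17]. Fractional powers of projective distances appear in Le Page's work on random matrices [23]. Section 6 combines a Doeblin–Fortet two-norm inequality with the weighted oscillation of Hairer and Mattingly [24].

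## 2. Setting and results

Let $\mathsf X,\mathsf Y,\mathsf A$ be Borel spaces. Given the past, $(X_{t+1},Y_{t+1})$ has law $P(\cdot\mid X_t,A_t)$, where $P$ is a Borel kernel with state marginal $T$. The model is *standard* if $P=T(dx'|x,a)\,Q(dy|x',a)$.

A policy $\sigma$ chooses $A_t=\sigma_t(Y_{1:t})$ with $\sigma_t$ Borel. Randomized policies are mixtures of these, so they lower no finite-horizon cost. Let $K_n^\sigma(x,\cdot)$ be the law of $(Y_{1:n},X_n)$ when $X_0=x$. The *overlap* of two finite measures is the mass of their minimum:
$$\operatorname{ov}(\alpha,\alpha')=\inf_S\,[\alpha(S)+\alpha'(S^c)].$$

We use two hypotheses.

**(D)** There are a Borel $W:\mathsf X\to[1,\infty)$, $\gamma\in[0,1)$ and $b<\infty$ such that $TW(x,a)\le\gamma W(x)+b$ for all $x,a$. Put $B=b/(1-\gamma)\ge1$ and $\kappa=1+B$.

**(O)** There are a Borel set $G$, an integer $m\ge1$, and numbers $\delta\in(0,1]$ and $\theta<1/2$ such that:

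- **(O1)** $\operatorname{ov}(K_m^\sigma(x,\cdot),K_m^\sigma(x',\cdot))\ge\delta$ for all $x,x'\in G$ and all $\sigma$.
- **(O2)** For each $R$ there is $t(R)\ge1$ such that $\mathbb P_x^\sigma(X_{t(R)}\notin G)\le\theta$ for all $\sigma$ and all $x$ with $W(x)\le R$.

**Proposition 1.** *Under (D), each of the following implies (O).*

*(a) (Harris condition.) The model is standard, and for some $R_0>2B$ and $\delta>0$,*
$$\operatorname{ov}(T(\cdot|x,a),T(\cdot|x',a))\ge\delta\qquad\text{whenever } W(x),W(x')\le R_0,\ a\in\mathsf A.$$
*The channel $Q$ is arbitrary.*

*(b) (Nondegenerate observations.) There is no control. For some probability $\bar\pi$, $T^n(x,\cdot)\to\bar\pi$ in total variation, uniformly on each sublevel set of $W$. Moreover $P=g(x,x',y)\,T(dx'|x)\,\varphi(dy)$, with $g>0$ and $\varphi$ a probability.*

*(c) (Multistep condition.) The model is standard, and the overlap condition in (a) holds for the $m$-step kernels of all fixed action sequences. For each $R$ there are $\varepsilon_R>0$ and a probability $\varphi_R$ such that $Q(\cdot|x,a)\ge\varepsilon_R\varphi_R$ whenever $W(x)\le R$.*

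Every irreducible, aperiodic, geometrically ergodic chain satisfies (D) and the convergence in (b) on an absorbing set of full invariant measure [25, Chapters 15–16].

From now on (D) and (O) are assumed. The letters $C<\infty$ and $r\in(0,1)$ denote constants depending only on $\gamma,b,m,\delta,\theta$ and $t(\cdot)$. **In case (a) they depend only on $\gamma,b,R_0,\delta$.**

For a signed measure $\xi$, write $\|\xi\|=\int W\,d|\xi|$ and $\|\xi\|_1=|\xi|(\mathsf X)$. Let $\mathcal M$ be the cone of nonnegative measures with $\|\xi\|<\infty$, and let $Z$ be the set of probabilities in $\mathcal M$. On $\mathcal M$ put
$$d(\xi,\zeta)=\big(\|\xi-\zeta\|\,\|\xi+\zeta\|\big)^{1/2},\qquad\text{so that}\qquad \|\xi-\zeta\|\le d(\xi,\zeta)\le\|\xi\|+\|\zeta\|.$$

### Filtering

Let $\pi_n^\mu$ be the conditional law of $X_n$ given $Y_{1:n}$ under the prior $\mu$. Let $L_n$ be the density of the absolutely continuous part of the law of $Y_{1:n}$ under $\nu$, relative to its law under $\mu$.

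**Theorem 2.** *For all $\mu,\nu\in Z$, all policies $\sigma$ and all $n$,*
$$\mathbb E_\mu^\sigma\Big[\big(L_n\,\|\pi_n^\mu-\pi_n^\nu\|\big)^{1/2}\Big]\le Cr^n\,d(\mu,\nu).\tag{1}$$
*If $\mu\ll\nu$, then*
$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\mu-\pi_n^\nu\|\le2\log r<0\qquad\mathbb P_\mu^\sigma\text{-a.s.}\tag{2}$$
*In case (b) of Proposition 1, (2) holds for all $\mu,\nu\in Z$.*

If $\mu\le\Lambda\nu$, then $L_n\ge1/\Lambda$, and (1) gives $\mathbb E_\mu^\sigma\|\pi_n^\mu-\pi_n^\nu\|_1\le C\sqrt\Lambda\,r^nd(\mu,\nu)$.

### Control

Let $c$ be a Borel cost with $|c(x,a)|\le c_0W(x)$, and write $c(\mu,a)=\int c(x,a)\mu(dx)$. Let $q(\cdot|\mu,a)$ be the law of the next posterior. It is a Borel kernel [26, Chapter 10], and it preserves $Z$ by (D). For $0<\beta\le1$ define
$$\mathcal T_\beta u(\mu)=\inf_{a}\Big\{c(\mu,a)+\beta\int u\,dq(\cdot|\mu,a)\Big\},\qquad\mathcal T=\mathcal T_1 .$$

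To obtain minimizers we assume:

**(C)** $\mathsf A$ is compact, and one of the following holds.

- **(Cs)** For each $x$, $c(x,\cdot)$ is lower semicontinuous, $TW(x,\cdot)$ is continuous, and $a\mapsto P(\cdot|x,a)$ is continuous in total variation.
- **(Cw)** $c$ is lower semicontinuous, $W$ and $TW$ are continuous, and $q$ is weakly continuous.

Condition (Cs) is automatic when $\mathsf A$ is finite. In a standard model, $q$ is weakly continuous if $T$ is weakly continuous and $Q$ is continuous in total variation [2].

Under (Cs), give $Z$ the norm topology. Under (Cw), say that $\mu_k\to\mu$ if the convergence is weak and $\|\mu_k\|\to\|\mu\|$. "Borel" always refers to the usual $\sigma$-field on probabilities. Let $\mathcal U$ be the class of Borel, lower semicontinuous functions on $Z$ whose absolute value is bounded by a multiple of $\|\mu\|$.

Extend each function on $Z$ to $\mathcal M$ by $u(s\mu)=su(\mu)$ for $s\ge0$, and put
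$$[u]=\sup_{\xi\ne\zeta\in\mathcal M}\frac{|u(\xi)-u(\zeta)|}{d(\xi,\zeta)},\qquad[u]_*=\inf_{v\in\mathbb R}[u-v].$$
The constant $v$ is subtracted on $Z$, before extending.

**Theorem 3.** *Assume (C). For all $u\in\mathcal U$ with $[u]<\infty$, all $\beta\in(0,1]$ and all $n$,*
$$[\mathcal T_\beta^nu]_*\le C\,\big(c_0+r^n[u]_*\big).$$

With no control and $c=0$, this is geometric ergodicity of the filter process itself:
$$|\mathbb E_\mu u(\pi_n^\mu)-\mathbb E_\nu u(\pi_n^\nu)|\le Cr^n[u]\,d(\mu,\nu).$$

Let $V_n$ and $V^\beta$ be the optimal $n$-stage and $\beta$-discounted costs.

**Theorem 4.** *Assume (C) and $|c|\le W$. There is a constant $\rho$ with the following properties.*

*(i) For all $n$, all $\beta<1$ and all $\mu\in Z$,*
$$|V_n(\mu)-n\rho|\le C\|\mu\|,\qquad\Big|V^\beta(\mu)-\frac{\rho}{1-\beta}\Big|\le C\|\mu\|,\qquad[V_n]_*,\,[V^\beta]_*\le C.$$

*(ii) There is a Borel $f:Z\to\mathsf A$ such that the stationary policy $A_t=f(\pi_t^\mu)$ has $n$-stage cost at most $V_n(\mu)+C\|\mu\|$ for all $n$ and $\mu$. It is therefore average-cost optimal for every prior in $Z$, with value $\rho$.*

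*(iii) The average-cost optimality equation $\rho+h=\mathcal Th$ has a Borel solution with $|h(\mu)|\le C\|\mu\|$. Under (Cs), moreover, $[h]\le C$, the infimum is attained, and every Borel minimizer satisfies (ii).*

For example, let $X_{t+1}=F(X_t,A_t)+\eta_t$ in $\mathbb R^k$, with i.i.d. nondegenerate Gaussian noise and compact $\mathsf A$. Suppose $F$ is Borel, continuous in $a$, and satisfies $|F(x,a)|\le\gamma_0|x|+b_0$ with $\gamma_0<1$. Taking $W$ proportional to $1+|x|^p$, Theorem 4 applies to every continuous cost of polynomial growth and every sensor $Q(dy|x)$. This includes quantizers and noiseless projections.

**Corollary 5.** *Let $\mathsf X$ be finite, $W\equiv1$ and $|c|\le1$, and assume (Cs). For every $N$, some policy using only the last $N$ actions and observations has average cost at most $\rho+C|\mathsf X|^{1/2}r^N$.*

## 3. Proof of Theorem 2

Fix $\sigma$ and $n$. For a signed measure $\xi$, disintegrate
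$$\xi K_n^\sigma(dy,dx)=\lambda(dy)\,\xi_y(dx),$$
where $\lambda$ is a finite measure on $\mathsf Y^n$ dominating the observation laws under consideration. Thus $\xi_y$ is the unnormalized filter, and it is linear in $\xi$. Integrals of expressions that are homogeneous of degree one do not depend on $\lambda$. By (D),
$$\int\|\xi_y\|\,d\lambda\le\gamma^n\|\xi\|+B\|\xi\|_1\le\kappa\|\xi\|.\tag{3}$$

Let $\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$, and define
$$D(\xi,\zeta)=\Big(\iint W(x)W(x')\,d|\xi\wedge\zeta|\Big)^{1/2},\qquad D_n^\sigma(\mu,\nu)=\int D(\mu_y,\nu_y)\,d\lambda.$$
We have
$$D(\xi,\zeta)^2\le2\|\xi\|\|\zeta\|,\qquad\text{and}\qquad D\le d\ \text{ on }\mathcal M.\tag{4}$$
The second bound follows from the first and $2\,\xi\wedge\zeta=(\xi-\zeta)\wedge(\xi+\zeta)$. Integrating the second variable of $\xi\wedge\zeta$ against $1$ or against $W$ gives
$$\|\xi-\zeta\|\le D(\xi,\zeta)^2\quad\text{if }\xi,\zeta\in\mathcal M\text{ both have mass 1, or both have norm 1.}\tag{5}$$

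We will prove the contraction estimate
$$D_n^\sigma(\mu,\nu)\le Cr^nD(\mu,\nu),\qquad\mu,\nu\in\mathcal M.\tag{6}$$
We first obtain decay with no rate, and then use submultiplicativity.

**Lemma 6.** *For each $R$, $D_n^\sigma(\mu,\nu)\to0$ uniformly over $\sigma$ and over $\mu,\nu\in Z$ with $\|\mu\|,\|\nu\|\le R$.*

*Proof.* Toss a fair coin $I\in\{0,1\}$. Start the system from $\mu$ if $I=1$, and from $\nu$ otherwise. Then $\mathbb EW(X_t)\le\kappa R$ for all $t$. Put
$$U_t=\mathbb P(I=1\mid Y_{1:t},X_t),\qquad e_t=\mathbb EU_t^2\in[0,1].$$
Given $(Y_{1:s},X_s)$, the future is independent of $I$. Hence, for $s\le t$,
$$U_t=\mathbb E[U_s\mid Y_{1:t},X_t],\qquad\mathbb E(U_s-U_t)^2=e_s-e_t.\tag{7}$$
We show that $U_n$ is eventually close to a function of the observations alone.

*Step 1: approximation on $G$.* We claim that there is a function $M_t\in[0,1]$ of $Y_{1:t}$ with
$$\mathbb E[(U_t-M_t)^2;X_t\in G]\le\frac2\delta\,(e_t-e_{t+m}).\tag{8}$$
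Condition on $Y_{1:t}=y$, and let $\sigma^y$ be the continuation policy. Write $U_t=u(X_t)$ and $U_{t+m}=u'(Y_{t+1:t+m},X_{t+m})$, and set
$$\Delta(x)=\int(u(x)-u'(z))^2K_m^{\sigma^y}(x,dz).$$
For $x,x'\in G$, integrate the inequality
$$(u(x)-u(x'))^2\le2(u(x)-u'(z))^2+2(u(x')-u'(z))^2$$
against the minimum of the two kernels. By (O1),
$$\delta\,(u(x)-u(x'))^2\le2\Delta(x)+2\Delta(x').$$
Now draw $x,x'$ independently from the law of $X_t$ given $y$ and $X_t\in G$. Under this law, the variance of $u$ is at most $2/\delta$ times the mean of $\Delta$. Let $M_t$ be the mean of $u$ under this law, or $0$ if $G$ has conditional probability zero. Averaging over $y$ and using (7) gives (8).

*Step 2: most sampled states lie in $G$.* Fix $\varepsilon>0$. Choose $R'$ and an odd $k$ with
$$\kappa R/R'+k^{-1/2}\le(\tfrac12-\theta)\varepsilon.$$
For $s\ge0$ put $s_j=s+j\,t(R')$. By (O2), the probability that $X_{s_j}\notin G$, given the full history up to $s_{j-1}$, is at most $\theta+\mathbf 1\{W(X_{s_{j-1}})>R'\}$. Therefore
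$$\frac1k\sum_{j=1}^k\mathbf 1\{X_{s_j}\notin G\}\le\theta+\frac1k\sum_{j=1}^k\mathbf 1\{W(X_{s_{j-1}})>R'\}+|S|,$$
where $S$ is an average of $k$ martingale differences bounded by $1$. The last two terms have total expectation at most $\kappa R/R'+k^{-1/2}$. By Markov's inequality, with probability at least $1-\varepsilon$, more than half of $X_{s_1},\dots,X_{s_k}$ lie in $G$.

*Step 3: take a median.* Let $\ell=k\,t(R')+m$. Choose an integer $J$ with $k(1+\sqrt{2/\delta})J^{-1/2}\le\varepsilon$, and put $n_0=J\ell$. Since $e_t$ is nonincreasing, some $s\le n_0-\ell$ satisfies $e_s-e_{s+\ell}\le1/J$. For this $s$, (7) and (8) give
$$\mathbb E[\,|U_s-M_{s_j}|;X_{s_j}\in G]\le\varepsilon/k,\qquad j=1,\dots,k.$$
Let $M$ be the median of $M_{s_1},\dots,M_{s_k}$. On the event of Step 2, $M$ lies between the smallest and the largest of those $M_{s_j}$ for which $X_{s_j}\in G$. Consequently $\mathbb E|U_s-M|\le2\varepsilon$.

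The variable $M$ is a function of $Y_{1:n_0}$. For $n\ge n_0$, (7) and (D) therefore give
$$\mathbb E[\,|U_n-M|\,W(X_n)]\le\mathbb E[\,|U_s-M|\,W(X_n)]\le\gamma^{n-n_0}\kappa R+2B\varepsilon.$$

*Step 4: return to $D$.* The variable $U_n$ is the density of $\mu_y$ with respect to $\mu_y+\nu_y$, evaluated at $X_n$. Put $\zeta^y=\mu_y-M(y)(\mu_y+\nu_y)$. Then
$$\int\|\zeta^y\|\,d\lambda=2\,\mathbb E[\,|U_n-M|W(X_n)],\qquad\mu_y\wedge\nu_y=\zeta^y\wedge(\mu_y+\nu_y).$$
By (3), (4) and Cauchy–Schwarz,
$$D_n^\sigma(\mu,\nu)^2\le8\kappa R\,(\gamma^{n-n_0}\kappa R+2B\varepsilon).$$
Since $n_0$ does not depend on $\mu,\nu$ or $\sigma$, the lemma follows. ∎

**Proof of (6).** Let $\Gamma_n$ be the least constant such that
$$D_n^\sigma(\mu,\nu)\le\Gamma_n\,(\|\mu\|\|\nu\|)^{1/2}$$
for all $\sigma$ and all $\mu,\nu\in\mathcal M$. By homogeneity, it suffices to consider $\mu,\nu\in Z$.

By (3), (4) and Cauchy–Schwarz, $\Gamma_n\le\sqrt2\kappa$. If $\|\mu\|>R$ or $\|\nu\|>R$, the same estimate bounds the ratio by $(2\kappa(\gamma^n+B/R))^{1/2}$. Lemma 6 handles the remaining pairs. As $R$ is arbitrary, $\Gamma_n\to0$.

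Next we claim that
$$D_n^\sigma(\mu,\nu)\le\sqrt2\,\Gamma_n\,D(\mu,\nu).\tag{9}$$
Both sides are homogeneous of degree $1/2$ in each argument, so assume $\|\mu\|=\|\nu\|=1$. Let $\mu-\nu=\xi^+-\xi^-$ be the Jordan decomposition. By (5), $\|\xi^+\|=\|\xi^-\|\le D(\mu,\nu)^2/2$. Also
$$\mu_y\wedge\nu_y=(\xi^+)_y\wedge\nu_y-(\xi^-)_y\wedge\nu_y.$$
Since the square root is subadditive,
$$D_n^\sigma(\mu,\nu)\le D_n^\sigma(\xi^+,\nu)+D_n^\sigma(\xi^-,\nu)\le\sqrt2\,\Gamma_nD(\mu,\nu).$$

Conditioning on the first $n$ observations and using (9),
$$D_{n+k}^\sigma(\mu,\nu)=\int D_k^{\sigma^y}(\mu_y,\nu_y)\,d\lambda\le\sqrt2\,\Gamma_k\,D_n^\sigma(\mu,\nu).$$
Choose $k$ with $\sqrt2\Gamma_k\le1/2$ and iterate. This proves (6). ∎

**Proof of Theorem 2.** Let $p(y),p'(y)$ be the masses of $\mu_y,\nu_y$, so that $L_n=p'/p$. By (5),
$$D(\mu_y,\nu_y)\ge\big(pp'\,\|\pi_n^\mu-\pi_n^\nu\|\big)^{1/2}.$$
Thus (6) and (4) give (1). For every $r'>r$, the series $\sum_n r'^{-n}(L_n\|\pi_n^\mu-\pi_n^\nu\|)^{1/2}$ then converges $\mathbb P^\sigma_\mu$-almost surely.

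Suppose that $\mathbb P^\sigma_\mu\ll\mathbb P^\sigma_\nu$ on the whole observation sequence. The densities $p/p'$ form a nonnegative $\mathbb P^\sigma_\nu$-martingale, so they are almost surely bounded under both laws. Hence $\inf_nL_n>0$ $\mathbb P^\sigma_\mu$-almost surely, and (2) follows.

This absolute continuity is clear if $\mu\ll\nu$. In case (b), let $E$ be an observation event with $\mathbb P_\nu(E)=0$. The function $\psi(y,x)=\mathbb P(E\mid Y_{1:n}=y,X_n=x)$ has a version that does not depend on the prior. Since $g>0$, $\nu K_n$ is equivalent to $\varphi^{\otimes n}\otimes\nu T^n$, and likewise for $\mu$. So the set $S=\{x:\psi(\cdot,x)=0\ \varphi^{\otimes n}\text{-a.e.}\}$ has full $\nu T^n$-measure, and
$$\mathbb P_\mu(E)\le\mu T^n(S^c)\le\|\mu T^n-\nu T^n\|_1\to0.\qquad∎$$

## 4. Proof of Proposition 1

In cases (a) and (c), take $G=\{W\le R_0\}$. If $W(x)\le R$, then $\mathbb P_x^\sigma(X_t\notin G)\le(\gamma^tR+B)/R_0$. So (O2) holds with any $\theta\in(B/R_0,1/2)$.

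**(a)** Applying the same channel $Q(\cdot|\cdot,a)$ to two state laws does not decrease their overlap. This gives (O1) with $m=1$.

**(c)** Choose $R$ with $m\kappa R_0/R\le\delta/4$. For $y\in\mathsf Y^m$, let $T_y^\circ$ be the $m$-step kernel of the action sequence that $\sigma$ assigns to $y$, killed on leaving $\{W\le R\}$. Then
$$K_m^\sigma(x,dy,dx')\ge\varepsilon_R^m\,\varphi_R^{\otimes m}(dy)\,T_y^\circ(x,dx').$$
For $x\in G$, killing removes mass at most $\delta/4$. Thus (O1) holds with constant $\varepsilon_R^m\delta/2$.

**(b)** Choose a sublevel set $G_0$ of $W$ with $\bar\pi(G_0)>3/4$. Choose $m$ with $\|T^m(x,\cdot)-\bar\pi\|_1\le1/8$ on $G_0$. Put $\Pi=\varphi^{\otimes m}\otimes\bar\pi$, and let $p(x,\cdot)$ be a jointly Borel density of the $\Pi$-absolutely continuous part of $K_m(x,\cdot)$.

Since $K_m(x,\cdot)$ is equivalent to $\varphi^{\otimes m}\otimes T^m(x,\cdot)$, we have $\Pi\{p(x,\cdot)=0\}\le1/8$ for $x\in G_0$. Hence the sets
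$$G_j=\{x\in G_0:\Pi\{p(x,\cdot)\ge1/j\}\ge3/4\},\qquad j\ge1,$$
increase to $G_0$. Take $G=G_j$ with $\bar\pi(G_j)>3/4$. Then (O1) holds with $\delta=1/(2j)$, and (O2) holds with $\theta=1/3$. ∎

## 5. Dynamic programming

The next lemma is a Fatou lemma for varying beliefs and actions.

**Lemma 7.** *Assume (C), and let $(\mu_k,a_k)\to(\mu,a)$ in $Z\times\mathsf A$. Let $u_k,u$ be Borel with $|u_k|,|u|\le H\|\cdot\|$. Suppose that $u(\pi)\le\liminf u_k(\pi_k)$ whenever $\pi_k\to\pi$ in $Z$. Then*
$$c(\mu,a)+\int u\,dq(\cdot|\mu,a)\le\liminf_k\Big\{c(\mu_k,a_k)+\int u_k\,dq(\cdot|\mu_k,a_k)\Big\}.$$

*Proof.* The hypotheses pass to subsequences, so we may assume that the liminf is a limit. For the cost term, apply Fatou's lemma under (Cs), or the portmanteau theorem under (Cw), to $c+c_0W\ge0$.

Assume (Cs). The uniform Fatou lemma [1, Corollary 1.3] implies the following: if finite measures $\alpha_k$ converge to $\alpha$ in total variation, and $W\ge0$ is integrable for all of them, then
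$$\sup_S\Big(\int_SW\,d\alpha-\int_SW\,d\alpha_k\Big)\to0.$$
Together with $TW(x,a_k)\to TW(x,a)$, this shows that $P(\cdot|x,a_k)\to P(\cdot|x,a)$ in the $W$-weighted norm. By (3) and dominated convergence, the joint laws of $(Y_1,X_1)$ under $(\mu_k,a_k)$ converge in that norm too.

Disintegrate these laws against a common $\lambda$, as $\xi^k_y$ and $\xi_y$. Then $\int\|\xi_y^k-\xi_y\|\,d\lambda\to0$, so $\xi_y^k\to\xi_y$ almost everywhere along a subsequence. Apply Fatou's lemma to $u_k(\xi_y^k)+H\|\xi_y^k\|$.

Assume (Cw). Skorokhod's theorem gives $\pi_k\sim q(\cdot|\mu_k,a_k)$ and $\pi\sim q(\cdot|\mu,a)$ with $\pi_k\to\pi$ weakly almost surely. In particular $\liminf\|\pi_k\|\ge\|\pi\|$. The portmanteau theorem, applied to $TW$ and to $\kappa W-TW$, gives
$$\mathbb E\|\pi_k\|=\int TW(x,a_k)\,\mu_k(dx)\to\mathbb E\|\pi\|.$$
Hence $\|\pi_k\|\to\|\pi\|$ in $L^1$, and $\pi_k\to\pi$ in $Z$ almost surely along a subsequence. Apply Fatou's lemma to $u_k(\pi_k)+H\|\pi_k\|$. ∎

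For $u\in\mathcal U$, the expression minimized in $\mathcal T_\beta u$ is thus Borel and lower semicontinuous in $(\mu,a)$. A Borel function that is lower semicontinuous in a compact variable has a Borel minimizer [27]. So $\mathcal T_\beta$ maps $\mathcal U$ into itself.

Backward induction now gives, for $u\in\mathcal U$ and $\xi\in\mathcal M$,
$$\mathcal T_\beta^nu(\xi)=\min_\sigma\Big\{J^\sigma(\xi)+\beta^n\int u(\xi_y)\,d\lambda\Big\}.\tag{10}$$
Here $J^\sigma$ is the discounted $n$-stage cost. It is linear in $\xi$, and $|J^\sigma(\xi)|\le n\kappa c_0\|\xi\|$ for signed $\xi$.

## 6. Proof of Theorem 3

Let $r$ be as in (6). By (3), there is $\mu_0\in Z$ with $\|\mu_0\|\le2B$. Since $[1]\le1$ and $|u(\mu_0)-v|\le[u-v]\,\|\mu_0\|$,
$$[u]\le C\big([u]_*+|u(\mu_0)|\big).\tag{11}$$
Set $\varepsilon=\delta/(128B)$ and
$$\omega=\omega(u)=\sup_{\mu,\nu\in Z}\frac{u(\mu)-u(\nu)}{1+\varepsilon\|\mu\|+\varepsilon\|\nu\|}\le\frac{[u]_*}{\varepsilon}.$$
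Adding a constant to $u$ adds a constant to $\mathcal T_\beta^nu$. So we may subtract $\inf_\nu\{u(\nu)+\omega\varepsilon\|\nu\|\}$ from $u$, and assume that
$$-\omega\varepsilon\|\mu\|\le u(\mu)\le\omega+\omega\varepsilon\|\mu\|,\qquad\mu\in Z.\tag{12}$$
Then $|u|\le2\omega\|\cdot\|$, and (11) gives $[u]\le C[u]_*$.

*Step 1: oscillation controls regularity.* Let $\xi,\zeta\in\mathcal M$ have norms $s\ge s'>0$. Write
$$u(\xi)-u(\zeta)=(s-s')\,u(\xi/s)+s'\big(u(\xi/s)-u(\zeta/s')\big).$$
By (5), $d(\xi/s,\zeta/s')\le\sqrt2\,D(\xi,\zeta)/\sqrt{ss'}$. Therefore
$$|u(\xi)-u(\zeta)|\le2\omega\|\xi-\zeta\|+C[u]_*D(\xi,\zeta).\tag{13}$$
This also holds if $s'=0$. Insert (13) into (10) and use (3), (4) and (6). For all $n$, we obtain
$$[\mathcal T_\beta^nu]_*\le C\big(nc_0+\omega(u)+r^n[u]_*\big).\tag{14}$$

*Step 2: matched observations reduce the oscillation.* Let $\xi,\zeta\in\mathcal M$ have masses $p,p'$, and put $w=\min(p,p')$. We claim that
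$$u(\xi)-u(\zeta)\le\omega\,(p-w)+\omega\varepsilon(\|\xi\|+\|\zeta\|)+C[u]_*D(\xi,\zeta).\tag{15}$$
Suppose first that $p=p'=1$. If $D(\xi,\zeta)\le1$, then (5) gives $\|\xi-\zeta\|\le D(\xi,\zeta)$, and (13) applies. If $D(\xi,\zeta)>1$, use (12) and $\omega\le C[u]_*D(\xi,\zeta)$.

If $w=0$, (15) follows from (12). Otherwise put $\hat\xi=\xi/p$ and $\hat\zeta=\zeta/p'$, and write
$$u(\xi)-u(\zeta)=(p-w)u(\hat\xi)-(p'-w)u(\hat\zeta)+w\big(u(\hat\xi)-u(\hat\zeta)\big).$$
Apply (12) to the first two terms. For the last term, use the case just proved and $wD(\hat\xi,\hat\zeta)\le D(\xi,\zeta)$. This proves (15).

Now let $\pi,\pi'\in Z$ and $n\ge m$. Overlap is jointly concave, and it does not decrease under a common Markov kernel. By (O1), the laws of $Y_{1:n}$ under $\pi$ and $\pi'$ therefore overlap by at least $\delta\pi(G)\pi'(G)$, for any common policy.

In (10), use for both priors the policy that is optimal for $\pi'$. Integrate (15), and apply (3) and (6). With $s'=\|\pi\|+\|\pi'\|$, this gives
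$$\mathcal T_\beta^nu(\pi)-\mathcal T_\beta^nu(\pi')\le\omega\big\{1-\delta\pi(G)\pi'(G)+\varepsilon(\gamma^ns'+2B)\big\}+C(nc_0+r^n[u]_*)s'.\tag{16}$$
The discount factor has been dropped because it multiplies a nonnegative bound.

*Step 3: the oscillation contracts.* Let $t=t(16B)$, and take $n\ge m$ with $\kappa\gamma^n\le1/4$. Let $\mu,\nu\in Z$ and $s=\|\mu\|+\|\nu\|$.

Apply (10) over $t$ steps with terminal function $\mathcal T_\beta^nu$, using the policy $\sigma$ that is optimal for $\nu$. Average (16) over independent $\pi,\pi'$ distributed as the two posteriors at time $t$. We get
$$\mathcal T_\beta^{t+n}u(\mu)-\mathcal T_\beta^{t+n}u(\nu)\le\omega\big\{1-\delta\chi+\varepsilon(s/4+2B)\big\}+C(nc_0+r^n[u]_*)s,$$
where $\chi=\mathbb P_\mu^\sigma(X_t\in G)\,\mathbb P_\nu^\sigma(X_t\in G)$. Put $\alpha=(1+\delta/32)/(1+\delta/16)<1$.

- If $s>8B$, the expression in braces is at most $1+\varepsilon s/2\le\alpha(1+\varepsilon s)$.
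- If $s\le8B$, both priors give mass at least $1/2$ to $\{W\le16B\}$. Then $\chi\ge1/16$ by (O2), and the expression in braces is at most $1-\delta/32\le\alpha$.

Hence
$$\omega(\mathcal T_\beta^{t+n}u)\le\alpha\,\omega(u)+C(nc_0+r^n[u]_*).\tag{17}$$

*Step 4: combine the estimates.* Let $C_1$ be a constant valid in both (14) and (17). It does not depend on $n$. Put
$$\eta=\frac{1-\alpha}{2C_1},\qquad\alpha'=\frac{1+\alpha}2,\qquad\mathcal N(u)=\omega(u)+\eta[u]_*.$$
Fix $n$ as in Step 3, so large that $C_1(1+\eta)r^n\le\alpha'\eta$. Then
$$\mathcal N(\mathcal T_\beta^{t+n}u)\le\alpha'\mathcal N(u)+Cc_0.$$
The seminorms $\mathcal N$ and $[\cdot]_*$ are equivalent. Iterate this inequality, and use (14) for the remaining fewer than $t+n$ steps. This proves the theorem, with a new value of $r$. ∎

## 7. Proofs of Theorem 4 and Corollary 5

**Value functions.** We have $V_n=\mathcal T^n0$, and $V^\beta=\lim_n\mathcal T_\beta^n0$ pointwise. Theorem 3 and (11) give $[V_n]_*,[V^\beta]_*\le C$.

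Put $v_n=V_n(\mu_0)$, so that $|V_n(\mu)-v_n|\le C\|\mu\|$. Since $V_{n+k}=\mathcal T^kV_n$, (10) and (3) give
$$|v_{n+k}-v_n-v_k|\le C.$$
Apply Fekete's lemma to the subadditive sequence $v_n+C$ and the superadditive sequence $v_n-C$. It gives a number $\rho$ with $|v_n-n\rho|\le C$. By (11), the functions $w_n=V_n-n\rho$ satisfy
$$|w_n(\mu)|\le C\|\mu\|,\qquad[w_n]\le C.\tag{18}$$

**A stationary policy.** Fix a metric for the topology of $Z$, and define
$$w(\mu)=\sup_j\ \inf\{w_n(\nu):n\ge j,\ \operatorname{dist}(\nu,\mu)<1/j\}.$$
This function is lower semicontinuous, and $|w|\le C\|\cdot\|$. Under (Cw) it is Borel, because the topology of $Z$ is induced by the Borel map $\mu\mapsto(\mu,\|\mu\|)$ into a separable metric space. Under (Cs), (18) shows that $w=\liminf_nw_n$ pointwise, so $w$ is Borel and $[w]\le C$. In both cases $w\in\mathcal U$.

Given $\mu$, choose $n_k\to\infty$ and $\mu_k\to\mu$ with $w_{n_k}(\mu_k)\to w(\mu)$. Let $a_k$ attain the minimum in
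$$\rho+w_{n_k}(\mu_k)=\mathcal Tw_{n_k-1}(\mu_k).$$
Pass to a subsequence along which $a_k$ converges. Lemma 7 yields
$$\mathcal Tw\le\rho+w.\tag{19}$$

Let $f$ be a Borel minimizer for $\mathcal Tw$. Iterating (19), the $n$-stage cost of $f$ is at most
$$n\rho+w(\mu)-\mathbb E\,w(\pi_n^\mu)\le n\rho+C\|\mu\|.$$
Every policy costs at least $n\rho-C\|\mu\|$, by (18). This proves (ii).

The discounted cost of a policy equals $(1-\beta)\sum_{n\ge1}\beta^{n-1}J_n$, where $J_n$ is its undiscounted $n$-stage cost. The last two bounds therefore also complete the proof of (i).

**The optimality equation.** By (19), the functions $h_j=\mathcal T^jw-j\rho$ decrease in $j$. By (10) and (3), $|h_j-w_j|\le C\|\cdot\|$. So $h=\lim_jh_j$ is Borel and $|h|\le C\|\cdot\|$. Monotone convergence and an exchange of two infima give
$$\mathcal Th=\inf_j\mathcal Th_j=\rho+h.$$

Under (Cs), Theorem 3 and (11) bound $[h_j]$ uniformly. Hence $[h]\le C$ and $h\in\mathcal U$, so the infimum is attained. The argument after (19) applies to any Borel minimizer. This proves (iii). ∎

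**Proof of Corollary 5.** Let $H(\mu,a)=c(\mu,a)+\int h\,dq(\cdot|\mu,a)$, and let $f$ be a Borel minimizer. From $[h]\le C$, (3) and Cauchy–Schwarz,
$$|H(\mu,a)-H(\mu',a)|\le C\|\mu-\mu'\|^{1/2}.$$

For $t\ge N$, let $\hat\pi_t$ be the filter started from the uniform law $\nu$ at time $t-N$ and updated with the last $N$ actions and observations. Use $A_t=f(\hat\pi_t)$, and a fixed action before time $N$. The true filter $\pi_t$ then satisfies
$$H(\pi_t,A_t)\le\rho+h(\pi_t)+C\|\pi_t-\hat\pi_t\|^{1/2}.$$

Since $\pi_{t-N}\le|\mathsf X|\,\nu$, applying (1) conditionally on $Y_{1:t-N}$ gives
$$\mathbb E\|\pi_t-\hat\pi_t\|^{1/2}\le C|\mathsf X|^{1/2}r^N.$$
Take expectations and sum over $t$. The terms involving $h$ telescope. ∎

## 8. Sharpness and scope

The threshold $\theta<1/2$ is sharp, by an example of Kaijser's type [28]. Let $v_1,v_2,\dots$ be independent fair bits, and put
$$X_t=(v_{t-1},v_t),\qquad Y_t=v_{t-1}+v_t\pmod2.$$
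The signal is exactly stationary after two steps. Condition (O1) holds for $G=\{(u,v):v=0\}$ with $m=\delta=1$, and (O2) holds with $\theta=1/2$.

If $v_0$ is known, the observations determine every $v_t$. Under the uniform prior, $v_t$ stays uniform given the observations. So the filter is not stable. For the cost $\mathbf 1\{A_t\ne v_t\}$, the optimal average costs under these two priors are $0$ and $1/2$. Thus Theorems 2 and 4 both fail at $\theta=1/2$.

The same example shows that cases (b) and (c) need some condition on the observations. Taking $W(u,v)=1+Mv$, $\gamma=0$ and $R_0=M\to\infty$ shows that the factor $2$ in $R_0>2B$ cannot be lowered.

Our hypotheses require geometric drift under every action. They therefore do not contain the results based on reachability [4, 6, 8] or on weaker Lyapunov conditions [10]. Under (Cw), the optimal policy comes from inequality (19), and we do not claim that the infimum in the optimality equation is attained. The constants have not been optimized.

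## References

1. E. A. Feinberg, P. O. Kasyanov, M. Z. Zgurovsky, Uniform Fatou's lemma, *J. Math. Anal. Appl.* 444 (2016).
2. E. A. Feinberg, P. O. Kasyanov, M. Z. Zgurovsky, Partially observable total-cost Markov decision processes with weakly continuous transition probabilities, *Math. Oper. Res.* 41 (2016).
3. E. A. Feinberg, P. O. Kasyanov, N. V. Zadoianchuk, Average cost Markov decision processes with weakly continuous transition probabilities, *Math. Oper. Res.* 37 (2012).
4. L. K. Platzman, Optimal infinite-horizon undiscounted control of finite probabilistic systems, *SIAM J. Control Optim.* 18 (1980).
5. W. J. Runggaldier, Ł. Stettner, *Approximations of Discrete Time Partially Observed Control Problems*, Giardini, 1994.
6. S.-P. Hsu, D.-M. Chuang, A. Arapostathis, On the existence of stationary optimal policies for partially observed MDPs under the long-run average cost criterion, *Systems Control Lett.* 55 (2006).
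7. V. S. Borkar, Average cost dynamic programming equations for controlled Markov chains with partial observations, *SIAM J. Control Optim.* 39 (2000); correction, 45 (2007).
8. S.-P. Hsu, Coupled projective accessibility for average-cost POMDPs, arXiv:2612.09528.
9. Ł. Stettner, Long run control with degenerate observation, *SIAM J. Control Optim.* 57 (2019).
10. V. S. Borkar, A. Budhiraja, A further remark on dynamic programming for partially observed Markov processes, *Stochastic Process. Appl.* 112 (2004).
11. Y. E. Demirci, A. D. Kara, S. Yüksel, Average cost optimality of partially observed MDPs: contraction of nonlinear filters and existence of optimal solutions and approximations, *SIAM J. Control Optim.* 62 (2024).
12. R. van Handel, The stability of conditional Markov processes and Markov chains in random environments, *Ann. Probab.* 37 (2009).
13. L. Oljača, T. Kuna, J. Bröcker, Exponential stability and asymptotic properties of the optimal filter for signals with deterministic hyperbolic dynamics, arXiv:2103.01190.
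14. X. Boyen, D. Koller, Tractable inference for complex stochastic processes, *Proc. UAI*, 1998.
15. F. Le Gland, L. Mevel, Exponential forgetting and geometric ergodicity in hidden Markov models, *Math. Control Signals Systems* 13 (2000).
16. J. Lember, J. Sova, Exponential forgetting of smoothing distributions for pairwise Markov models, arXiv:2103.05474.
17. R. Atar, O. Zeitouni, Exponential stability for nonlinear filtering, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).
18. P. Chigansky, R. Liptser, Stability of nonlinear filters in nonmixing case, *Ann. Appl. Probab.* 14 (2004).
19. R. Douc, G. Fort, E. Moulines, P. Priouret, Forgetting the initial distribution for hidden Markov models, *Stochastic Process. Appl.* 119 (2009).
20. C. McDonald, S. Yüksel, Exponential filter stability via Dobrushin's coefficient, *Electron. Commun. Probab.* 25 (2020).
21. J. M. C. Clark, D. L. Ocone, C. Coumarbatch, Relative entropy and error bounds for filtering of Markov processes, *Math. Control Signals Systems* 12 (1999).
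22. J. W. Kim, P. G. Mehta, Variance decay property for filter stability, arXiv:2305.12850.
23. É. Le Page, Théorèmes limites pour les produits de matrices aléatoires, *Lecture Notes in Math.* 928 (1982).
24. M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).
25. S. P. Meyn, R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
26. D. P. Bertsekas, S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
27. L. D. Brown, R. Purves, Measurable selections of extrema, *Ann. Statist.* 1 (1973).
28. T. Kaijser, A limit theorem for partially observed Markov chains, *Ann. Probab.* 3 (1975).
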